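\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tg}{\mathbf{t}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title{Optimal vanishing viscosity rates and large data asymptotics for diffusive Hamilton-Jacobi equations with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation
$$u_t-\eps\Delta u=|\nabla u|^p,\qquad p>1,$$
with Lipschitz initial data and Neumann conditions in a smooth bounded domain. The limit $\eps\to0$ is equivalent to the limit of large data for $\eps=1$. We determine the optimal rate of convergence in every nonconvex domain: it is $\eps^{2/3}$ if $p\le4$ and $\eps^{p/(2p-2)}$ if $p\ge4$. For $p<4$ we compute the term of order $\eps^{2/3}$, at every point and for all data. It involves the first zero of $\Ai'$ and the curvature of shortest paths, and it vanishes for all data if and only if the domain is convex. By a different method, we improve the classical rate $\eps^{1/2}$ to the optimal rate $\eps^{2/3}$ for general superlinear nonlinearities $F(x,\nabla u)$ that are locally uniformly convex in the gradient and only Lipschitz in $x$.
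\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

This article is concerned with the Neumann problem
\begin{equation}\label{P}
\left\{
\begin{aligned}
u^\eps_t-\eps\Delta u^\eps&=|\nabla u^\eps|^p,&&x\in\Omega,\ t>0,\\
\partial_\nu u^\eps&=0,&&x\in\partial\Omega,\ t>0,\\
u^\eps(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}
\right.
\end{equation}
Here and below, $\Omega\subset\R^n$ is a bounded $C^\infty$ domain with outer unit normal $\nu$, and
$$p>1,\qquad q:=\frac p{p-1},\qquad 0<\eps\le1,\qquad u_0\in X:=W^{1,\infty}(\Omega).$$

Under Dirichlet conditions the gradient may blow up when $p>2$ (see \cite{QS}). This does not happen for \eqref{P}. Benachour and Dabuleanu \cite{BD} proved, for convex $\Omega$, that solutions are global and converge to constants. Dom\'inguez-de-Tena and Souplet \cite{DS} obtained the same conclusion without convexity, with the exponential rate of the Neumann heat semigroup. In particular, \eqref{P} has a unique solution $u^\eps\in C^{2,1}(\Ob\times(0,\infty))\cap C(\Ob\times[0,\infty))$ with bounded gradient. (These works take $\eps=1$, which is no restriction by \eqref{scaling} below.)

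The last stage of the evolution is thus linear, and convexity plays no role in it. However, a solution with large data first goes through a strongly nonlinear stage, which these results do not describe. Since
\begin{equation}\label{scaling}
A\,u^\eps(x,A^{p-1}t),\quad\hbox{with }\eps=A^{1-p},\quad\hbox{is the solution with viscosity $1$ and data $Au_0$,}
\end{equation}
to describe this stage is the same as to study the limit $\eps\to0$. Let $d(x,y)$ be the length of a shortest path from $x$ to $y$ in $\Ob$. By \cite{Li,Is}, the limit is given by the Hopf-Lax formula
\begin{equation}\label{HL}
u(x,t)=\max_{y\in\Ob}\Bigl\{u_0(y)-tL\Bigl(\frac{d(x,y)}t\Bigr)\Bigr\},\qquad L(v)=(p-1)(v/p)^q.
\end{equation}
The question is then to determine the size and the form of $u^\eps-u$.

Without boundary, the classical error bound for Hamilton-Jacobi equations is $O(\eps^{1/2})$ \cite{Fl,CL}. For smooth, uniformly convex Hamiltonians it was recently improved to $O(\eps|\log\eps|)$ by Chaintron and Daudin \cite{CD} and by Cirant and Goffi \cite{CG}, and this is optimal \cite{QSTY}. With Neumann conditions, the rate $\eps^{1/2}$ goes back to Perthame and Sanders \cite{PS}, who treated stationary equations. Goffi \cite{Go} obtained it for evolution problems in convex domains, together with better one-sided bounds for quadratic Hamiltonians. To our knowledge, the optimal rate for the Neumann problem with a uniformly convex Hamiltonian was not known.

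The case $p=2$ suggests that the boundary matters. Then $e^{u^\eps/\eps}$ solves the heat equation. In the shadow of a strictly convex obstacle, the heat kernel contains a factor $\exp(-ct^{-1/3})$, which is the parabolic analogue of the attenuation of creeping waves in diffraction theory. This was predicted by Buslaev \cite{Bu} and proved, under nondegeneracy assumptions on the obstacle and on the shortest path, by Ikeda and Kusuoka \cite{IK} and by Hsu \cite{Hs}.

Our contribution is threefold:

\smallskip
$\bullet$ We find the \emph{optimal rate} for \eqref{P}, for every $p>1$ and every nonconvex domain.

\smallskip
$\bullet$ For $1<p<4$ we compute the \emph{exact first correction} to \eqref{HL}, for all data and all domains, with no nondegeneracy assumption.

\smallskip
$\bullet$ We prove the optimal rate $\eps^{2/3}$ for \emph{general uniformly convex} nonlinearities $F(x,\nabla u)$.

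\subsection{Main results}

We set
$$r_p(\eps)=\eps|\log\eps|\quad\hbox{if }p\le2,\qquad r_p(\eps)=\eps^{q/2}\quad\hbox{if }p>2.$$
Observe that $r_p(\eps)=o(\eps^{2/3})$ precisely when $p<4$.

\begin{theorem}\label{thm:rate}
Let $p>1$, $u_0\in X$, and let $u^\eps$ and $u$ be given by \eqref{P} and \eqref{HL}.

\smallskip
(i) For each $T>0$ there exists $C=C(\Omega,p,T,\|\nabla u_0\|_\infty)$ such that, for $0<\eps\le1/2$,
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|u^\eps(t)-u(t)\|_\infty\le
\begin{cases}
C\,r_p(\eps)&\hbox{if $\Omega$ is convex,}\\
C\max\{r_p(\eps),\eps^{2/3}\}&\hbox{in general.}
\end{cases}
\end{equation}

(ii) If $\Omega$ is not convex, or if $p>2$, then for each $T>0$ there exists $u_0\in X$ for which the reverse inequality holds for all small $\eps$, with another positive constant.

\smallskip
(iii) Let $\eps=1$. If $\Omega$ is not convex, then
\begin{equation}\label{univ}
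\sup_{u_0\in X}\ \sup_{t\ge0}\|u^1(t)-u(t)\|_\infty<\infty
\end{equation}
holds if and only if $p\ge5/2$. If $\Omega$ is convex, it holds for all $p>2$.
\end{theorem}

A \emph{characteristic} ending at $(x,t)$ is a shortest path $\gamma:[0,t]\to\Ob$, with constant speed $v\ge0$, from a maximizer $y$ in \eqref{HL} to $x$. We denote by $\Gamma(x,t)$ the set of these paths. They are of class $C^{1,1}$, and their curvature $\kappa$ vanishes away from $\partial\Omega$. Let $-\mu=-1.0187\ldots$ be the largest zero of the derivative of the Airy function $\Ai$, and set
\begin{equation}\label{Theta}
\Theta(\gamma)=\int_0^tE_v(\kappa(s))\,ds,\qquad E_v(\kappa)=2^{1/3}\mu\,(v/p)^{q-1}v^{1/3}\kappa^{2/3},
\end{equation}
with $\Theta(\gamma)=0$ if $v=0$.

\begin{theorem}\label{thm:airy}
Let $1<p<4$ and $u_0\in X$. For every $x\in\Ob$ and $t>0$,
\begin{equation}\label{airy}
u^\eps(x,t)=u(x,t)-\eps^{2/3}\inf_{\gamma\in\Gamma(x,t)}\Theta(\gamma)+o(\eps^{2/3}),\qquad\eps\to0.
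\end{equation}
The coefficient of $\eps^{2/3}$ vanishes for all $u_0,x,t$ if and only if $\Omega$ is convex.
\end{theorem}

We now turn to the problem
\begin{equation}\label{PF}
\left\{
\begin{aligned}
u^\eps_t-\eps\Delta u^\eps&=F(x,\nabla u^\eps),&&x\in\Omega,\ t>0,\\
\partial_\nu u^\eps&=0,&&x\in\partial\Omega,\ t>0,\\
u^\eps(x,0)&=u_0(x),&&x\in\Omega.
\end{aligned}
\right.
\end{equation}
We suppose that
\begin{equation}\label{F1}
F,\ \nabla_zF\in C(\Ob\times\R^n),\qquad \lim_{|z|\to\infty}\ \min_{x\in\Ob}\frac{F(x,z)}{|z|}=\infty.
\end{equation}
We also suppose that there is $m\ge2$ with the following property: for each $R>0$ there exist $c_R,C_R>0$ such that, for $x,y\in\Ob$ and $|z|,|z'|\le R$,
\begin{gather}
|F(x,z)-F(y,z)|\le C_R|x-y|,\label{F2}\\
F(x,z')\ge F(x,z)+\nabla_zF(x,z)\cdot(z'-z)+c_R|z'-z|^m.\label{F3}
\end{gather}
A classical solution on $[0,T)$ is a solution in $C^{2,1}(\Ob\times(0,T))\cap C(\Ob\times[0,T))\cap L^\infty_{loc}([0,T);X)$.

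\begin{theorem}\label{thm:gen}
Assume \eqref{F1}--\eqref{F3}, let $u_0\in X$, and let $u$ be the viscosity solution of \eqref{PF} for $\eps=0$.

\smallskip
(i) There exists $C=C(\Omega,F,\|\nabla u_0\|_\infty)$ such that any classical solution of \eqref{PF} on $[0,T)$, $T\le\infty$, satisfies
\begin{equation}\label{rategen}
\|u^\eps(t)-u(t)\|_\infty\le C(1+t)\,\eps^{m/(2m-1)},\qquad0\le t<T.
\end{equation}
In particular, the rate is $\eps^{2/3}$ when $F$ is locally uniformly convex in $z$ ($m=2$).

\smallskip
(ii) For every $\Omega$ and every $m\ge2$, the power of $\eps$ in \eqref{rategen} is optimal.
\end{theorem}

\begin{remark}
(i) In Theorem~\ref{thm:airy} the point $(x,t)$ may lie on a shock or a caustic, and a characteristic may meet $\partial\Omega$ along infinitely many arcs. Among several characteristics, the viscosity selects those with the least value of $\Theta$. For $p=2$, the constant in \eqref{Theta} agrees with Buslaev's.

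\smallskip
(ii) By \eqref{scaling}, for $\eps=1$ and data $Au_0$, the correction in \eqref{airy} has size $A^{(5-2p)/3}$. This explains the exponent $5/2$ in Theorem~\ref{thm:rate}.

\smallskip
(iii) Theorem~\ref{thm:gen} applies, for instance, to $F=|B(x)z|^p+b(x)\cdot z+f(x)$, with $B,b,f$ Lipschitz, $B$ invertible and $m=\max(p,2)$. No relation between $F$ and $\nu$ is required. Global existence for \eqref{PF} is not part of the statement. Sufficient conditions for it, when $F=F(z)$, are given in \cite{DS}.
\end{remark}

\subsection{Organization of the paper and main ideas of proofs}

Section~\ref{sec:rate} contains the error estimates for \eqref{P}. We compare $u^\eps$ with the action $sL(d(y,z)/s)$, running forward in time for the lower bound and backward in time for the upper bound. This requires an upper bound on $\Delta d$, which fails near concave parts of $\partial\Omega$. We therefore multiply the metric by a weight that makes the boundary convex. This conformal device is due to Wang \cite{Wa}, and it is the geometric counterpart of the weighted Bernstein function of \cite{DS}. We concentrate the weight in a layer of width $\delta$. Distances then change by $O(\delta)$, while their Laplacian increases by $O(\delta^{-1/2})$. The error $\delta+\eps\delta^{-1/2}$ is smallest for $\delta\approx\eps^{2/3}$.

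In Section~\ref{sec:airy} we prove \eqref{airy}. On short time intervals, we adjust the weight so that it almost cancels the curvature in the direction of the characteristic, and we take $\delta=R\eps^{2/3}$ with $R$ large. The Laplacian of the distance becomes negligible. The weight now acts as a linear potential in the layer, and this potential is compensated by a corrector built from the Airy function.

These barriers use the isotropy of $|z|^p$. In Section~\ref{sec:gen} we treat general $F$ by stochastic control. Up to an error $\delta$, the noise $\sqrt{2\eps}B$ is the primitive of a centered process $\beta$ of size $\eps/\delta$. Adding or subtracting $\beta$ transforms the stochastic and the deterministic control problems into each other. A crude estimate of the cost, $\delta+\eps/\delta$, only gives $\eps^{1/2}$. The main point is that $\beta$ can be chosen independent of the control, so that the first order term has zero mean. For a feedback control, this is achieved by building $\beta$ from the \emph{future} of the noise.

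Section~\ref{sec:opt} gives the examples which show optimality and completes the proofs of the theorems. Three auxiliary lemmas are proved in the Appendix.

\section{Error estimates for the model problem}\label{sec:rate}

We begin with some notation. Fix $\sigma\in C^\infty(\R^n)$, positive in $\Omega$ and equal to the signed distance to $\partial\Omega$ near $\partial\Omega$. For $|e|=1$ put
$$k(x,e)=D^2\sigma(x)e\cdot e,\qquad K_0=1+\max_{x\in\Ob,\,|e|=1}|k(x,e)|.$$
Let $\ell_0$ be the Lipschitz constant of $u_0$ for the distance $d$. For $\ell>\ell_0$ let
$$L_\ell(v)=\max_{0\le\xi\le\ell}(\xi v-\xi^p),\qquad\hbox{so that}\quad L_\ell'(v)=\min\{(v/p)^{q-1},\ell\}.$$
We recall some elementary properties of \eqref{HL}. The function $u(\cdot,t)$ is $\ell_0$-Lipschitz for $d$, characteristics have speed at most $p\ell_0^{p-1}$, and
\begin{equation}\label{DPP}
u(x,t)=\max_{z\in\Ob}\bigl\{u(z,t-s)-sL_\ell(d(x,z)/s)\bigr\},\qquad0<s\le t.
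\end{equation}
The maximizers are exactly the points $\gamma(t-s)$ with $\gamma\in\Gamma(x,t)$. Replacing $L$ by $L_\ell$ here changes nothing: if $d(x,z)>p\ell_0^{p-1}s$, the expression in braces increases when $z$ moves towards $x$. Finally, we set
$$\vartheta(s)=\begin{cases}\min\{\eps/s,(\eps/s)^{1/2}\},&p\le2,\\(\eps/s)^{q/2},&p>2,\end{cases}
\qquad I(s)=\int_0^s\vartheta,\qquad S(s)=\min\{\ell,s^{1-q}\}.$$
Then $s\vartheta(s)\le I(s)$, and $I(T)\le C(p,T)r_p(\eps)$ for $\eps\le1/2$.

\begin{proposition}\label{prop:rate}
Let $K=0$ if $\Omega$ is convex and $K=K_0$ otherwise. There exists $\delta_0=\delta_0(\Omega)>0$ such that, for $0<\delta\le\delta_0$ and $0<t\le T$,
\begin{equation}\label{master}
\|u^\eps(t)-u(t)\|_\infty\le C\Bigl(I(t)+\eps\sqrt{K/\delta}\int_0^tS(s)\,ds+K\delta S(t)\Bigr).
\end{equation}
Here $C=C(\Omega,p,T,\ell)$, and $C$ is independent of $\ell$ if $p>2$.
\end{proposition}

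The proof relies on two lemmas, which will be used again in Section~\ref{sec:airy}. Fix a smooth function $\chi\ge0$ on $[0,\infty)$ with $\chi'\le1$ and
$$\chi(\zeta)=\zeta\ \hbox{ on }[0,1],\qquad\chi\ge1\ \hbox{ on }[1,3],\qquad\chi'\le0\ \hbox{ on }[2,\infty),\qquad\chi=0\ \hbox{ on }[4,\infty).$$
Note that $\chi(\zeta)\le\min(\zeta,2)$. Take $\delta_0\le1$ so small that $e^{2K_0\delta_0}\le2$ and $\sigma$ is the distance to $\partial\Omega$ in $\Ob\cap\{\sigma\le4\delta_0\}$. For $K\in[0,K_0]$ and $\delta\le\delta_0$, let $\rho$ be the distance in $\Ob$ associated with the length element
$$N(x)|dx|,\qquad N=\exp\bigl(-K\delta\chi(\sigma/\delta)\bigr).$$
Thus
\begin{equation}\label{rhod}
e^{-2K\delta}\le N\le1,\qquad e^{-2K\delta}d\le\rho\le d.
\end{equation}
We call a path \emph{free} if it lies in $\Omega$, except possibly for its initial point.

\begin{lemma}\label{lem:dist}
Let $\gamma$ be a $\rho$-shortest path from $y$ to $z\ne y$, parametrized by Euclidean arclength, with final tangent vector $\tg$. The following holds with $C=C(\Omega)$.

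\smallskip
(i) $\gamma\in C^{1,1}$ and $|\gamma''|\le C$. Off the boundary, $f=\sigma\circ\gamma$ satisfies
\begin{equation}\label{ode}
f''=k(\gamma,\gamma')-K\chi'(f/\delta)(1-f'^2).
\end{equation}
At any point of $\gamma$ on $\partial\Omega$, other than an endpoint, $k(\gamma,\gamma')\ge K$. If $K=0$, then $|\gamma''|=k(\gamma,\gamma')\mathbf 1_{\{f=0\}}$ a.e.

\smallskip
(ii) If $z'\in\Ob$ and $|z'-z|^{2/3}\le\min\{1,d(y,z)\}$, then
$$\rho(y,z')\le\rho(y,z)+N(z)\,\tg\cdot(z'-z)+C|z'-z|^{4/3}.$$

(iii) If $\gamma$ is free, there is a smooth function $\hat\rho\ge\rho(y,\cdot)$ near $z$ such that, at $z$,
$$\hat\rho=\rho(y,z),\qquad\nabla\hat\rho=N\tg,\qquad\Delta\hat\rho\le C\bigl(\hat\rho^{-1}+\sqrt{K/\delta}\,\bigr).$$
\end{lemma}

We refer to the Appendix for the proof. Next, we regularize the action by setting
$$\Psi(r,s)=sL_\ell(V),\qquad V=s^{-1}\sqrt{r^2+\eps s},\qquad r\ge0,\ s>0,$$
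which extends continuously by $\Psi(r,0)=\ell r$. We claim that
\begin{equation}\label{Psi}
|\Psi_s+\Psi_r^p|+\eps\bigl(|\Psi_{rr}|+r^{-1}\Psi_r\bigr)\le C\vartheta(s),\qquad0\le\Psi-sL_\ell(r/s)\le CI(s),
\end{equation}
where $C=C(p,\ell)$, and $C=C(p)$ if $p>2$. Indeed, write $a=L'_\ell(V)$ and $b=r/(sV)\in[0,1)$. Then
$$\Psi_r=ab,\qquad\Psi_s=-a^p+\frac{\eps a}{2sV},\qquad1-b\le1-b^2=\frac\eps{sV^2},\qquad pa^{p-1}\le V,\qquad0\le L_\ell''\le(q-1)\frac aV.$$
Hence the first expression in \eqref{Psi} is at most $C(p)\eps a/(sV)$, and $\Psi-sL_\ell(r/s)\le\eps a/V$. Since $V\ge\sqrt{\eps/s}$, we have $\eps a/(sV)\le C\vartheta(s)$, and \eqref{Psi} follows.

To treat upper and lower bounds together, we fix $t\ge0$ and put
\begin{equation}\label{U}
U(z,s)=\pm u^\eps(z,t\mp s),\qquad\hbox{so that}\qquad\eps\Delta U\pm(U_s+|\nabla U|^p)=0.
\end{equation}
With the upper signs, it is understood that $s\le t$.

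\begin{lemma}\label{lem:max}
Let $y\in\Ob$, $\theta\in[1,2]$, $0<s_1<s_2$, and let $\phi\in C^{2,1}(\Ob\times[s_1,s_2])$ satisfy $\partial_\nu\phi>0$ on $\partial\Omega$. Set
$$\Phi(z,s)=\Psi(\theta\rho(y,z),s)+\phi(z,s),\qquad M(s)=\max_{\Ob}\,(U-\Phi)(\cdot,s).$$
Assume that $\pm(M(s_1)-M(s_2))>0$, and let $(z,s)$ be a maximum point of $U-\Phi$ in $\Ob\times[s_1,s_2]$. Then $z\in\Omega$. If moreover $z=y$, or if a $\rho$-shortest path from $y$ to $z$ is free, then at $(z,s)$
\begin{equation}\label{contact}
0\le C\vartheta(s)+C\eps\xi\sqrt{K/\delta}+\eps\Delta\phi\pm\bigl(\phi_s+|\theta\xi N\tg+\nabla\phi|^p-\xi^p\bigr).
\end{equation}
Here $\xi=\Psi_r(\theta\rho(y,z),s)\in[0,\ell]$, which is $0$ if $z=y$, and $C$ depends only on $\Omega$ and the constant in \eqref{Psi}.
\end{lemma}

\begin{proof}
Suppose that $z\in\partial\Omega$. If $z\ne y$, then $\tg\cdot\nu\ge0$, so that $\rho(y,z-\tau\nu)\le\rho(y,z)+o(\tau)$ as $\tau\to0^+$, by Lemma~\ref{lem:dist}(ii). If $z=y$, we use $\Psi_r(0,s)=0$ instead. In both cases, moving from $z$ to $z-\tau\nu$ increases $U-\Phi$ by at least $\tau\partial_\nu\phi-o(\tau)$. This is impossible, so $z\in\Omega$.

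Now replace $\rho(y,\cdot)$ by $\hat\rho$ in the definition of $\Phi$. If $z=y$ this is not needed, since $\Psi$ is a function of $r^2$ and $\rho(y,\cdot)^2$ is smooth near $y$, with Laplacian $2nN^2$ at $y$. If $V$ takes the one value at which $L_\ell''$ jumps, replace also $L_\ell$ by $L\ge L_\ell$. We obtain a $C^{2,1}$ function $\hat\Phi\ge\Phi$, with equality at $(z,s)$. By assumption, $s<s_2$ for the upper signs and $s>s_1$ for the lower signs. Therefore $\pm(U_s-\hat\Phi_s)\le0$, $\nabla U=\nabla\hat\Phi$ and $\Delta U\le\Delta\hat\Phi$ at $(z,s)$. By \eqref{U},
$$0\le\eps\Delta\hat\Phi\pm(\hat\Phi_s+|\nabla\hat\Phi|^p),$$
and \eqref{contact} follows from \eqref{Psi} and Lemma~\ref{lem:dist}(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
With our choice of $K$, every $\rho$-shortest path ending in $\Omega$ is free. This is clear if $\Omega$ is convex, and follows from Lemma~\ref{lem:dist}(i) otherwise. Also, $\xi\le CS(s)$ for $s\le T$. Take $\theta=1$ for the upper signs and $\theta=e^{2K\delta}$ for the lower signs, so that $\pm(\theta N-1)\le0$. For $\beta\in(0,1)$, let
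$$\phi=-\beta\sigma(z)\mp\bigl(G(s)+C'\beta s\bigr),\qquad G(s)=C\Bigl(I(s)+\eps\sqrt{K/\delta}\int_0^sS\Bigr).$$
If $C$ and $C'=C'(\Omega,p,\ell)$ are large, the right-hand side of \eqref{contact} is negative. Hence $\pm M$ is nondecreasing for $s>0$, and up to $s=0$ by continuity.

Use the upper signs with $y=x$, on the interval $[0,t]$. Letting $\beta\to0$, we get
$$u^\eps(x,t)\le\max_z\bigl\{u_0(z)-tL_\ell(\rho(x,z)/t)\bigr\}+G(t)\le u(x,t)+CK\delta S(t)+G(t),$$
by \eqref{Psi}, \eqref{rhod} and \eqref{DPP}.

Next use the lower signs, with $U(z,s)=-u^\eps(z,s)$ and with $y$ a maximizer in \eqref{HL}. Since $\theta\rho\ge d$, we have $M(0)\le-u_0(y)+O(\beta)$. Consequently,
$$u^\eps(x,t)\ge u_0(y)-\Psi(\theta\rho(y,x),t)-G(t)\ge u(x,t)-CI(t)-CK\delta S(t)-G(t).$$
This proves \eqref{master}.
\end{proof}

Choosing $\delta=\delta_0\eps^{2/3}$ and $\ell=\ell_0+1$ in \eqref{master}, we obtain Theorem~\ref{thm:rate}(i).

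\section{The first correction}\label{sec:airy}

The aim of this section is to prove \eqref{airy}. We assume $1<p<4$, so that $I(T)=o(\eps^{2/3})$. All times belong to a fixed interval $[0,T]$, and $C,c$ denote positive constants depending only on $\Omega,p,T,\ell_0$. Define
\begin{align*}
w_+(x,t)&=\limsup_{\eps\to0,\ y\to x}\ \eps^{-2/3}(u^\eps-u)(y,t),\\
w_-(x,t)&=\sup_{\ell_0<\ell\le\ell_0+1}\ \limsup_{\eps\to0}\ \eps^{-2/3}\max_{z\in\Ob}\bigl\{u(x,t)-u^\eps(z,t)-\ell d(x,z)\bigr\}.
\end{align*}
These functions vanish at $t=0$ and are bounded, by \eqref{rate}. It suffices to show that
\begin{equation}\label{goal}
w_+(x,t)\le-\inf_{\Gamma(x,t)}\Theta,\qquad w_-(x,t)\le\inf_{\Gamma(x,t)}\Theta.
\end{equation}
We shall do so by adding up inequalities of the following two types:
\begin{align}
w_+(x,t)&\le w_+(\gamma(t-h),t-h)+Ah&&\hbox{for some }\gamma\in\Gamma(x,t),\tag{$H_+$}\\
w_-(\gamma(t+h),t+h)&\le w_-(x,t)+Ah&&\hbox{for a given characteristic with }\gamma(t)=x.\tag{$H_-$}
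\end{align}

We call $(x,t)$ an \emph{inner point} if $t>0$ and $x=\gamma(t)$ for a characteristic $\gamma$ that ends after time $t$. If two characteristics meet at $(x,t)$, then the past of one followed by the future of the other is again a characteristic, hence is $C^1$. Therefore all characteristics that pass through an inner point, or end there, have the same velocity at that point. We denote it by $ve$, with $v\ge0$ and $|e|=1$. If $v>0$ and $x\in\partial\Omega$, then $e$ is tangent to $\partial\Omega$. By Lemma~\ref{lem:dist}(i), there is $C_1=C_1(\Omega,p,\ell_0)>0$ such that
\begin{equation}\label{kLip}
s\mapsto k(\gamma(s),\dot\gamma(s)/v)\ \hbox{ is $C_1$-Lipschitz along any characteristic of speed $v>0$.}
\end{equation}

\begin{proposition}\label{prop:step}
(i) $(H_+)$ for $0<h\le t$, and $(H_-)$, hold with $A=C$.

\smallskip
Let now $(x,t)$ be an inner point with velocity $ve$, let $\eta\in(0,1/2)$ and $k=k(x,e)$. Assume that $h\le h_0(v,\eta)$ is small enough, and that $h<t$ in the case of $(H_+)$.

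\smallskip
(ii) If $v=0$, or $k\le\eta$, or $\{x\mp sve:0\le s\le h\}\subset\Omega$, then $(H_\pm)$ holds with $A=C\sqrt\eta$.

\smallskip
(iii) If $v>0$, $k>\eta$ and $x\in\partial\Omega$, then $(H_-)$ holds with $A=E_v(k)+C\eta$. Moreover, there is $\gamma\in\Gamma(x,t)$ for which $(H_+)$ holds with $A=-E_v(k)+C\eta$ if $\gamma(t-h)\in\partial\Omega$, and with $A=C(v,\eta)$ otherwise.
\end{proposition}

The correctors come from a Riccati equation. The function $\omega_*(\zeta)=-\Ai'(\zeta-\mu)/\Ai(\zeta-\mu)$ satisfies
\begin{equation}\label{ric}
\omega_*^2-\omega_*'=\zeta-\mu,\qquad\omega_*(0)=0,\qquad\omega_*\ge0\ \hbox{ on }[0,\infty).
\end{equation}
By the classical asymptotics of $\Ai$, we have $\omega_*\sim\sqrt\zeta$ and $\omega_*'\to0$ as $\zeta\to\infty$.

\begin{lemma}\label{lem:ric}
For each $\eta\in(0,1)$ there exists a compactly supported function $\omega_\eta\in C^1([0,\infty))$ such that $\omega_\eta\ge0$, $\omega_\eta(0)=0$ and $\omega_\eta^2-\omega_\eta'\le\zeta-(1-\eta)\mu$.
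\end{lemma}

\begin{proof}
Let $\mu'=(1-\eta/2)\mu$, and solve $\omega^2-\omega'=\zeta-\mu'$ with $\omega(0)=0$. Then $\omega>0$ for small $\zeta>0$. As long as $\omega\ge0$, the function $D=\omega_*-\omega$ satisfies $D'=(\omega_*+\omega)D+\mu-\mu'$, hence $D\ge(\mu-\mu')\zeta$. Since $\omega_*\sim\sqrt\zeta$, it follows that $\omega$ has a first positive zero $\zeta_0$. There $\omega'\le0$, that is, $\zeta_0\ge\mu'$. We extend $\omega$ by $0$ beyond $\zeta_0$ and round off the corner, using the margin $\eta\mu/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
{\bf Step 1.} {\it Test functions.}
Fix $\ell\in(\ell_0,\ell_0+1]$ and define $U$ by \eqref{U}. For the upper signs, choose sequences $\eps\to0$ and $y_\eps\to x$ that realize $w_+(x,t)$. For the lower signs, let $y_\eps=x$. We take $\delta=R\eps^{2/3}$, $\zeta=\eps^{-2/3}\sigma(z)$ and
\begin{equation}\label{Phi}
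\Phi(z,s)=\Psi(\rho(y_\eps,z),s)-\eps\sigma(z)\mp\Bigl(\eps\int_0^\zeta\omega+a\eps^{2/3}s+CI(s)\Bigr),
\end{equation}
with $C$ as in \eqref{contact}. The parameters $K\in[0,K_0]$, $R\ge1$, $a\in\R$ and $\omega$ do not depend on $\eps$. The function $\omega\ge0$ will be $C^1$ with bounded derivative, with $\omega(0)=0$ and $\omega=O(\zeta^{-1/2})$ at infinity. As before, $M(s)=\max(U-\Phi)(\cdot,s)$.

When $R=1$ and $\omega=0$, inequality \eqref{contact} implies
\begin{equation}\label{contact0}
a\le C\xi\sqrt K+C\eps^{1/3}.
\end{equation}
Let $\Phi_0,M_0$ correspond to $K=K_0$, $R=1$, $\omega=0$ and a constant $a=C$ so large that \eqref{contact0} fails. By Lemma~\ref{lem:max}, $\pm M_0$ is nondecreasing on $[0,h]$.

By \eqref{rate}, for any choice of parameters, $U-\Phi$ converges uniformly to
$$\pm u(z,t\mp s)-sL_\ell(d(x,z)/s)$$
as $\eps\to0$. By \eqref{DPP}, for each $s\in(0,h]$ the maximum of this function over $z$ equals $\pm u(x,t)$. If it is attained at $z$, then every shortest path between $x$ and $z$ is a piece of a characteristic containing $(x,t)$. In view of Lemma~\ref{lem:dist}(i), we obtain the following \emph{localization property}. Let $z_\eps$ maximize $(U-\Phi)(\cdot,s_\eps)$, with $s_\eps\to s>0$, and let $g_\eps$ be a $\rho$-shortest path from $y_\eps$ to $z_\eps$. Then, along a subsequence, $g_\eps$ converges to a piece of duration $s$ of a characteristic containing $(x,t)$. The convergence is in $C^1$ if its speed $v$ is positive. Moreover,
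$$d(y_\eps,z_\eps)\to vs\le Cs,\qquad\xi\to\xi_0:=(v/p)^{q-1}.$$

{\bf Step 2.} {\it Reduction to admissible parameters.}
We say that the parameters are \emph{admissible} if, for each $s_1\in(0,h)$, we have $\pm(M(s_1)-M(h))\le0$ for all small $\eps$. We will use $\omega\not\equiv0$ only when $x\in\partial\Omega$. By localization, \eqref{rhod} and $\eps\int_0^\zeta\omega=O(\eps^{2/3}\sqrt\sigma)$, we then have
$$\limsup_{\eps\to0}\eps^{-2/3}|M(s_1)-M_0(s_1)|=O(\sqrt{s_1})\qquad\hbox{as }s_1\to0.$$
For admissible parameters, it follows that
\begin{equation}\label{MM}
\pm\bigl(M_0(0)-M(h)\bigr)\le o(\eps^{2/3}).
\end{equation}

For the lower signs, \eqref{rhod} gives $u(x,t)+M_0(0)\le(w_-(x,t)+o(1))\eps^{2/3}$. Put $x'=\gamma(t+h)$. If $\omega$ has compact support then, uniformly in $z$,
$$\Phi(z,h)\le u(x,t)-u(x',t+h)+\ell d(x',z)+(ah+o(1))\eps^{2/3}.$$
Since $-u^\eps(\cdot,t+h)\le M(h)+\Phi(\cdot,h)$, and since our parameters will not depend on $\ell$, \eqref{MM} yields $(H_-)$ with $A=a$.

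For the upper signs, $M_0(0)\ge u^\eps(y_\eps,t)$. Let $M(h)$ be attained at $z_\eps$. We may assume that $z_\eps\to z_0=\gamma(t-h)$ for some $\gamma\in\Gamma(x,t)$. Since $u(z_\eps,t-h)-hL_\ell(d(y_\eps,z_\eps)/h)\le u(y_\eps,t)$, \eqref{MM} yields
\begin{equation}\label{Hplus}
w_+(x,t)\le w_+(z_0,t-h)+ah+\limsup_{\eps\to0}\Bigl(\ell\,\frac{(d-\rho)(y_\eps,z_\eps)}{\eps^{2/3}}+\eps^{1/3}\int_0^{\eps^{-2/3}\sigma(z_\eps)}\omega\Bigr).
\end{equation}
The first term under the $\limsup$ contributes at most $CKRh$. With the parameters of $\Phi_0$, this proves (i).

\smallskip
{\bf Step 3.} {\it Proof of (ii).}
Take $R=1$, $\omega=0$ and $a=C\sqrt\eta$. Take $K=K_0$ if $v=0$, and $K=2\eta$ otherwise. If these parameters are not admissible, Lemma~\ref{lem:max} provides maximum points $(z_\eps,s_\eps)\in\Omega\times[s_1,h]$ along a sequence $\eps\to0$. The paths $g_\eps$ are free for small $\eps$. Indeed, this is always so when $K=K_0$. If $k\le\eta$ and $C_1h<\eta$, it follows from localization, \eqref{kLip} and Lemma~\ref{lem:dist}(i). In the remaining case, $g_\eps$ converges to a segment contained in $\Omega$.

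Hence \eqref{contact0} holds. This contradicts the choice of $a$ if $C$ is large; when $v=0$ we use $\xi\to0$. The $\limsup$ in \eqref{Hplus} is at most $C\eta h$, and is $0$ when $v=0$. This proves (ii).

\smallskip
{\bf Step 4.} {\it Normal velocity of shortest paths.}
From now on we are in case (iii). We set $K=k+2C_1h$ and assume $4C_1h\le\eta$. Consider maximum points $(z_\eps,s_\eps)\in\Omega\times[s_1,h]$ as in Step 3. For small $\eps$, localization and \eqref{kLip} give
\begin{equation}\label{kK}
\eta/2\le K-4C_1h\le k(g_\eps,g_\eps')<K.
\end{equation}
In particular $g_\eps$ is free. Let $\tg$ be its final tangent vector. We claim that, at $z_\eps$,
\begin{equation}\label{normal}
\tg\cdot\nabla\sigma\ge\eps^{1/3}j(\zeta),\qquad\hbox{where}\quad j(\zeta)=\begin{cases}-4\sqrt{C_1hR},&\zeta<3R,\\c_0\eta\sqrt\zeta,&\zeta\ge3R,\end{cases}
\end{equation}
for some $c_0=c_0(\Omega)>0$.

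Let $\tau_*$ be the length of $g_\eps$, which is bounded away from $0$, and let $f=\sigma\circ g_\eps$. We have $f(0)\to0$. Also $f\le C\tau_*^2$, because the limiting path is tangent to $\partial\Omega$ at $x$. By \eqref{ode} and \eqref{kK},
$$f''\ge-4C_1h\quad\hbox{on }(0,\tau_*],\qquad f''\ge\eta/2\quad\hbox{where }f\ge2\delta.$$
For small $\eps$, it follows that
\begin{equation}\label{noturn}
\tau\ge\tau_*/2\ \hbox{ and }\ f(\tau)\ge2\delta\quad\Longrightarrow\quad f'(\tau)>0.
\end{equation}
Otherwise, going backward from $\tau$, $f$ would stay above $2\delta$, and we would get $f(0)\ge\eta\tau^2/4$.

If $f'(\tau_*)<-4\sqrt{C_1h\delta}$, then $f'\le0$ and $f\ge2\delta$ at $\tau_*-\sqrt{\delta/(C_1h)}$, which contradicts \eqref{noturn}. This gives the first bound in \eqref{normal}. Now let $f(\tau_*)\ge3\delta$. If $f\ge2\delta$ on $[\tau_*/2,\tau_*]$, then $f'(\tau_*)\ge\eta\tau_*/4\ge c_0\eta\sqrt{f(\tau_*)}$. If not, we integrate $(f'^2)'\ge\eta f'$ from the last point where $f=2\delta$, and obtain $f'(\tau_*)^2\ge\eta f(\tau_*)/3$. Thus \eqref{normal} holds.

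\smallskip
{\bf Step 5.} {\it Choice of the correctors.}
For small $h$, we have $|\nabla\sigma|=1$ along $g_\eps$. The gradient term in \eqref{contact} satisfies
$$|\xi N\tg+\nabla\phi|^2=\xi^2N^2\mp2\eps^{1/3}\omega\xi N\,\tg\cdot\nabla\sigma+\eps^{2/3}\omega^2+O(\eps).$$
Since $\omega\ge0$, \eqref{contact} remains true if $\tg\cdot\nabla\sigma$ is replaced by its lower bound $\eps^{1/3}j$. The function $\omega j$ is bounded, $\xi\to\xi_0>0$, $p\xi_0^{p-1}=v$, and
$$N^2=1-2\eps^{2/3}KR\chi(\zeta/R)+O(\eps^{4/3}),\qquad\eps\Delta\phi=\mp\eps^{2/3}\omega'+O(\eps^{4/3}).$$
Expanding \eqref{contact} and dividing by $\eps^{2/3}$, we arrive at
\begin{equation}\label{layer}
a\le\pm\Bigl(\frac v{2\xi_0}\omega^2-\omega'-\xi_0vKR\chi(\zeta/R)\Bigr)-v\omega j+CR^{-1/2}+o(1).
\end{equation}
So the parameters are admissible if \eqref{layer} fails, by a fixed margin, for all $\zeta\ge0$.

Put $\lambda=(v^2K/2)^{1/3}$ and $E=E_v(K)$. For a function $\omega$, write $\tilde\omega(\zeta)=2\xi_0\lambda v^{-1}\omega(\lambda\zeta)$. Since $2\xi_0\lambda^2\mu/v=E$, \eqref{ric} and Lemma~\ref{lem:ric} become
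\begin{equation}\label{ric2}
\frac v{2\xi_0}\tilde\omega_*^2-\tilde\omega_*'=\xi_0vK\zeta-E,\qquad\frac v{2\xi_0}\tilde\omega_\eta^2-\tilde\omega_\eta'\le\xi_0vK\zeta-(1-\eta)E.
\end{equation}
In what follows, we first choose $R=R(v,\eta)$ large, uniformly for $K\in[\eta,K_0]$, and then $h_0$ small.

For the lower signs, let $\omega$ be the product of $\tilde\omega_*$ and a nonincreasing cut-off function equal to $1$ on $[0,4R]$. The parenthesis in \eqref{layer} is then at least $-E$. This follows from \eqref{ric2} when $\zeta\le4R$, and from $\chi=0$ and $\omega_*'\to0$ when $\zeta\ge4R$. Also $-v\omega j\le4v\|\omega\|_\infty\sqrt{C_1hR}$. Hence $a=E+\eta$ is admissible. As $|E-E_v(k)|\le Ch^{2/3}\le\eta$, we obtain $(H_-)$.

For the upper signs, take
$$\omega=\tilde\omega_\eta+B\zeta^{-1/2}\psi(\zeta/R),\qquad B=\frac E{vc_0\eta},$$
where $\psi$ is smooth, $0\le\psi\le1$, $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. We may assume that $\tilde\omega_\eta$ is supported in $[0,R]$. The parenthesis in \eqref{layer} is at most $-(1-\eta)E$ on $[0,R]$. It is at most $C(v,\eta)/R-\xi_0vKR\le-E$ on $[R,3R]$. On $[3R,\infty)$ it is at most $C(v,\eta)/R$, while $-v\omega j=-E$ there. Hence $a=-(1-\eta)E+\eta$ is admissible.

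\smallskip
{\bf Step 6.} {\it The remainder in \eqref{Hplus}.}
Let now $z_\eps\to z_0$ be as in \eqref{Hplus}. The integral term converges to $2B\sqrt{\sigma(z_0)}\le CBh$. Hence $(H_+)$ always holds with $A=C(v,\eta)$.

If $z_0\in\partial\Omega$, the integral term tends to $0$, and it remains to prove that
\begin{equation}\label{drho}
(d-\rho)(y_\eps,z_\eps)\le Ch^2\delta+o(\delta).
\end{equation}
Indeed, the $\limsup$ is then at most $CRh^2\le\eta h$. Let $b=\min(\sigma,2\delta)$, and push points towards the boundary by $\Pi z=z-b(z)\nabla\sigma(z)\in\Ob$. Using $D^2\sigma\nabla\sigma=0$, \eqref{kK} and $N\ge1-Kb$, we find
$$|(\Pi g_\eps)'|\le1-b\,k(g_\eps,g_\eps')+C\delta^2\le N+8C_1h\delta+C\delta^2\qquad\hbox{a.e.}$$
Therefore $d(\Pi y_\eps,\Pi z_\eps)\le\rho(y_\eps,z_\eps)+Ch^2\delta+o(\delta)$.

Along a subsequence, the $d$-shortest paths from $\Pi y_\eps$ to $\Pi z_\eps$ converge in $C^1$ to a piece of a characteristic. This piece is tangent to $\partial\Omega$ at both ends, since $(x,t)$ and $(z_0,t-h)$ are inner points. The displacements $y_\eps-\Pi y_\eps$ and $z_\eps-\Pi z_\eps$ are normal and have length at most $2\delta$. Two applications of Lemma~\ref{lem:dist}(ii), with $K=0$, give $d(y_\eps,z_\eps)\le d(\Pi y_\eps,\Pi z_\eps)+o(\delta)$. This proves \eqref{drho}.
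\end{proof}

\begin{proof}[Proof of \eqref{airy}]
{\bf Step 1.} {\it Structure of the contact set.}
Let $\gamma$ be a characteristic of speed $v>0$. Set $Z=\{s:\gamma(s)\in\partial\Omega\}$ and $k(s)=k(\gamma(s),\dot\gamma(s)/v)$. By Lemma~\ref{lem:dist}(i),
$$\Theta(\gamma)=\int_ZE_v(k(s))\,ds,\qquad(\sigma\circ\gamma)''=v^2k\,(1-\mathbf 1_Z)\quad\hbox{a.e.}$$
On each component of $\{k>0\}$, the function $\sigma\circ\gamma\ge0$ is convex, so its zero set is connected. By \eqref{kLip}, at most $C/\eta$ components contain a point where $k>\eta$.

Divide a time interval into consecutive closed steps of length $h<\eta/C_1$. Call a step \emph{mixed} if it meets $Z$, the complement of $Z$, and $\{k>\eta\}$. By the above, there are at most $C/\eta$ mixed steps, whatever $h$.

\smallskip
{\bf Step 2.} {\it Estimate of $w_-$.}
Let $\gamma\in\Gamma(x,t)$, and divide $[0,t]$ into equal steps of length $h\le h_0(v,\eta)$. On the first step and on the mixed steps we use Proposition~\ref{prop:step}(i). Any other step either falls under (ii), or is contained in $Z$ and falls under (iii). In the latter case, $E_v(k)h$ differs from the integral of $E_v(k(s))$ over the step by $O(h^{5/3})$. Summing, we get
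$$w_-(x,t)\le\Theta(\gamma)+C\sqrt\eta+Ch^{2/3}+Ch/\eta.$$
We let $h\to0$ and then $\eta\to0$.

\smallskip
{\bf Step 3.} {\it Estimate of $w_+$.}
Here we construct $\gamma\in\Gamma(x,t)$ backward in time, by concatenating the pieces given by $(H_+)$. We start with a step of arbitrary length $h_1\in(0,t)$, using (i). This fixes the speed $v$, and all further steps start from inner points. We then divide $[0,t-h_1]$ into equal steps of length $h\le h_0(v,\eta)$. On the last one we use (i). On each of the others we use (ii) if it applies, otherwise (iii) if it applies, and otherwise (i).

A step treated by (ii) contributes at most $C\eta^{2/3}h$ to $\Theta(\gamma)$. A step treated by (iii) and ending on $\partial\Omega$ is contained in $Z$, by Step 1. All remaining steps, except the last one, are mixed. Consequently,
$$w_+(x,t)\le-\Theta(\gamma)+Ch_1+C\sqrt\eta+Ch^{2/3}+C(v,\eta)h.$$
We bound $\Theta(\gamma)$ from below by the infimum, and let successively $h$, $\eta$ and $h_1$ tend to $0$. This proves \eqref{goal}.
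\end{proof}

\section{Error estimate for general nonlinearities}\label{sec:gen}

This section is devoted to Theorem~\ref{thm:gen}(i). Constants $C$ now depend only on $\Omega$, $F$ and $\|\nabla u_0\|_\infty$. We write $m'=m/(m-1)\le2$.

By \cite{LS}, for every $x\in\Ob$ and every continuous $w:[0,h]\to\R^n$ with $w_0=0$, there is a unique continuous pair $(Y,\lambda)$ such that
$$Y_s=x+w_s-\int_0^s\nu(Y)\,d\lambda\in\Ob,$$
where $\lambda_0=0$, and $\lambda$ is nondecreasing and increases only when $Y\in\partial\Omega$. We say that $Y$ is the reflected path \emph{driven by} $w$. If $w$ is absolutely continuous, so are $Y$ and $\lambda$, with $|\dot Y|\le|\dot w|$ and $\dot\lambda\le|\dot w|$.

The next two lemmas are proved in the Appendix. The first is a version for smooth domains of the Lipschitz property of the reflection map, which is known for suitable polyhedra \cite{DI}.

\begin{lemma}\label{lem:sko}
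Let $\bar Y$ and $Y$ start from $x$ and be driven by $\bar w$ and $w$, where $\bar w$ is continuous and $w$ is absolutely continuous with $\int_0^h|\dot w|\le\Lambda$. Then $\|\bar Y-Y\|_\infty\le C(\Omega,\Lambda)\|\bar w-w\|_\infty$.
\end{lemma}

Define
$$L(x,v)=\max_{z\in\R^n}\{z\cdot v-F(x,z)\},\qquad L_\ell(x,v)=\max_{|z|\le\ell}\{z\cdot v-F(x,z)\}\le L(x,v).$$

\begin{lemma}\label{lem:ctrl}
There exist $\ell,M\ge1$, depending only on $\Omega$, $F$ and $\|\nabla u_0\|_\infty$, such that the following holds. Let $x\in\Ob$ and $0<h\le t$. For $v\in L^\infty(0,h;\R^n)$, let $Y$ start from $x$ and be driven by $\int_0^\cdot v$. Then
\begin{align}
u(x,t)&=\sup_{|v|\le M}\Bigl\{u(Y_h,t-h)-\int_0^hL(Y,v)\,ds\Bigr\},\label{det1}\\
u(x,t)&\ge u(Y_h,t-h)-\int_0^hL_\ell(Y,v)\,ds\qquad\hbox{for all }v.\label{det2}
\end{align}
Moreover, $|u_t|+|\nabla u|\le C$ in $\Omega\times(0,\infty)$.
\end{lemma}

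By \eqref{F2}, $L_\ell$ is Lipschitz in $x$, uniformly in $v$. Let $z_\ell(x,v)$ be the maximizer in its definition. By \eqref{F3} and first order optimality,
$$z\cdot v-F(x,z)\le L_\ell(x,v)-c_\ell|z-z_\ell(x,v)|^m,\qquad|z|\le\ell.$$
Young's inequality then gives
\begin{equation}\label{smooth}
L_\ell(x,v+\beta)\le L_\ell(x,v)+z_\ell(x,v)\cdot\beta+C(F,\ell)|\beta|^{m'},\qquad v,\beta\in\R^n.
\end{equation}

We next approximate the noise. The order $\eps^2/\delta^2$ of the energy needed to follow a Brownian path within distance $\delta$ is known (see, e.g., \cite{LiSe}). We need in addition a bounded and centered velocity.

\begin{lemma}\label{lem:filter}
Let $B$ be a Brownian motion in $\R^n$, $0<h\le1$ and $\eps^{2/3}\le\delta\le1$. There exists a continuous process $\beta$ with $|\beta|\le A:=6n+4$, such that
\begin{equation}\label{filter}
\E\beta_s=0,\qquad\E\int_0^h|\beta|^2ds\le C\frac{\eps^2}{\delta^2},\qquad\E\max_{s\le h}\Bigl|\sqrt{2\eps}B_s-\int_0^s\beta\Bigr|\le C\delta.
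\end{equation}
It can be chosen with either one of the following properties:

\smallskip
(a) $\beta_s$ is a function of $(B_r)_{0\le r\le s}$;\qquad (b) $\beta_s$ is a function of $(B_h-B_r)_{s\le r\le h}$.
\end{lemma}

\begin{proof}
Let $W\in C^{1,1}(\R^n)$ be the radial function given by
$$W(0)=0,\qquad\nabla W(z)=\frac{Az}{D(z)},\qquad D(z)=\max\{\delta^2-|z|^2,\eps|z|\}.$$
We have $\eps|\nabla W|\le A$, with equality for $|z|\ge\delta$. Hence $|z|\le\delta+\eps W(z)$. Also $\Delta W\le nA/D+2A|z|^2/D^2$ a.e. Since $D\ge3\delta^2/4$ for $|z|\le\delta/2$, and $D\le3|z|^2$ otherwise, we get
$$\Delta W\le\tfrac12|\nabla W|^2+C\delta^{-2}.$$
Let $Z$ solve $dZ=\sqrt{2\eps}\,dB-\eps\nabla W(Z)\,ds$ with $Z_0=0$, and set $\beta=\eps\nabla W(Z)$. This is an odd function of $B$, so $\E\beta_s=0$. It\^o's formula, applied to mollifications of $W$, yields
$$W(Z_s)+\frac\eps2\int_0^s|\nabla W(Z)|^2\le\frac{C\eps}{\delta^2}+\sqrt{2\eps}\int_0^s\nabla W(Z)\cdot dB.$$
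Taking expectations, we get $\E\int_0^h|\nabla W(Z)|^2\le C\delta^{-2}$, which is the second estimate in \eqref{filter}. By Doob's inequality,
$$\E\max_{s\le h}|Z_s|\le\delta+\eps\,\E\max_{s\le h}W(Z_s)\le\delta+C\eps^2\delta^{-2}+C\eps^{3/2}\delta^{-1}\le C\delta.$$
This gives case (a). For (b), apply the construction to the Brownian motion $\hat B_s=B_h-B_{h-s}$, obtaining $\hat Z$ and $\hat\beta$, and set $\beta_s=\hat\beta_{h-s}$. Then $\sqrt{2\eps}B_s-\int_0^s\beta=\hat Z_h-\hat Z_{h-s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(i)]
Take $\delta=\eps^{m/(2m-1)}$, so that $\eps^{2/3}\le\delta\le1$ and $(\eps/\delta)^{m'}=\delta$. By H\"older's inequality, the processes in Lemma~\ref{lem:filter} satisfy $\E\int_0^h|\beta|^{m'}\le C\delta$. Fix $x\in\Ob$, $0<t<T$ and $0<h\le\min(1,t)$. By iteration, it is enough to prove that
\begin{equation}\label{onestep}
|u^\eps(x,t)-u(x,t)|\le e_0+C\delta,\qquad e_0:=\|u^\eps(t-h)-u(t-h)\|_\infty.
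\end{equation}

{\bf Step 1.} {\it Stochastic representation.}
Let $B$ be a Brownian motion for a filtration $(\mathcal F_s)$, and let $\alpha$ be bounded and progressively measurable. Let $\bar Y$ start from $x$ and be driven by $\int_0^\cdot\alpha+\sqrt{2\eps}B$. We apply It\^o's formula to $u^\eps(\bar Y_s,t-s)$. The boundary term vanishes because $\partial_\nu u^\eps=0$, and we obtain
\begin{equation}\label{sto}
u^\eps(x,t)\ge\E\Bigl[u^\eps(\bar Y_h,t-h)-\int_0^hL(\bar Y,\alpha)\,ds\Bigr].
\end{equation}
Equality holds if $\alpha_s=\nabla_zF(\bar Y_s,\nabla u^\eps(\bar Y_s,t-s))$. For fixed $\eps$ this feedback is bounded. Hence a triple $(\bar Y,\alpha,B)$ with this property exists, by Girsanov's theorem applied to reflected Brownian motion. We shall not use any bound on $\alpha$ that is uniform in $\eps$.

\smallskip
{\bf Step 2.} {\it Lower bound.}
Let $v$ be deterministic with $|v|\le M$, and let $Y$ be driven by $\int_0^\cdot v$. Take $\beta$ from Lemma~\ref{lem:filter}(a) and $\alpha=v-\beta$. By Lemma~\ref{lem:sko} and \eqref{filter}, $\E\|\bar Y-Y\|_\infty\le C\delta$. By \eqref{F1}, there is $\ell'$ such that $L=L_{\ell'}$ for velocities of norm at most $M+A$. Thus \eqref{smooth} gives
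$$L(\bar Y,\alpha)\le L(Y,v)-z_{\ell'}(Y,v)\cdot\beta+C|\beta|^{m'}+C|\bar Y-Y|.$$
The second term on the right has zero mean, since $(Y,v)$ is deterministic. It follows from \eqref{sto} that
$$u^\eps(x,t)\ge u(Y_h,t-h)-\int_0^hL(Y,v)\,ds-e_0-C\delta.$$
Taking the supremum over $v$ and using \eqref{det1}, we get $u^\eps(x,t)\ge u(x,t)-e_0-C\delta$.

\smallskip
{\bf Step 3.} {\it Upper bound.}
Let $(\bar Y,\alpha,B)$ give equality in \eqref{sto}. Take $\beta$ from Lemma~\ref{lem:filter}(b), and set
$$v=\alpha+\beta,\qquad\Sigma=\max_{s\le h}\Bigl|\sqrt{2\eps}B_s-\int_0^s\beta\Bigr|.$$
The variable $z_\ell(\bar Y_s,\alpha_s)$ is $\mathcal F_s$-measurable, whereas $\beta_s$ is centered and independent of $\mathcal F_s$. By \eqref{smooth},
\begin{equation}\label{cost}
\E\int_0^hL_\ell(\bar Y,v)\,ds\le\E\int_0^hL_\ell(\bar Y,\alpha)\,ds+C\delta\le\E\int_0^hL(\bar Y,\alpha)\,ds+C\delta.
\end{equation}
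The process $v$ is not adapted, but each of its realizations is a legitimate deterministic control. We claim that, almost surely,
\begin{equation}\label{pathwise}
u(\bar Y_h,t-h)-\int_0^hL_\ell(\bar Y,v)\,ds\le u(x,t)+C\Sigma.
\end{equation}
Since $L_\ell(\cdot,v)\ge|v|-C$, $u$ is Lipschitz and $\Omega$ is bounded, the left-hand side is at most $u(x,t)+\Lambda-\int_0^h|v|$ for a suitable constant $\Lambda=C$. So we may assume that $\int_0^h|v|\le\Lambda$. The path $Y$ driven by $\int_0^\cdot v$ then satisfies $\|\bar Y-Y\|_\infty\le C\Sigma$, by Lemma~\ref{lem:sko}, and \eqref{pathwise} follows from \eqref{det2}.

Combining \eqref{cost}, \eqref{pathwise} and $\E\Sigma\le C\delta$, we obtain $u^\eps(x,t)\le u(x,t)+e_0+C\delta$. This proves \eqref{onestep}.
\end{proof}

\section{Optimality and end of the proofs}\label{sec:opt}

\begin{proof}[End of the proof of Theorem~\ref{thm:airy}]
If $\Omega$ is convex, characteristics are segments, so $\Theta=0$. Otherwise there exist $x,y\in\Omega$ with $d(x,y)>|x-y|$. Given $t>0$, take $u_0(z)=-M|z-y|^2$. For large $M$, all maximizers $z$ in \eqref{HL} are close to $y$, and hence satisfy $d(x,z)-|x-z|\ge c>0$. The speed and the total curvature of the paths in $\Gamma(x,t)$ are then bounded below. As their curvature is bounded above, $\inf_{\Gamma(x,t)}\Theta>0$.
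\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
If $p<4$ and $\Omega$ is not convex, we use the preceding example. It remains to show that, for $p>2$, an error of order $\eps^{q/2}$ occurs in every domain.

Let $x_0\in\Omega$ and $u_0(x)=-|x-x_0|$, so that $u(x_0,t)=0$. Choose $\varphi\in C_c^\infty(\R^n)$ with $|\nabla\varphi|\le1$, $\nabla\varphi(0)=0$ and $\Delta\varphi(0)=-2c<0$. Choose $\psi$ smooth, constant outside a ball, with $\psi\ge\Delta\varphi+|\nabla\varphi|^p+c$ and $\psi(0)<0$. Then $W=\varphi-\varphi(0)+t\psi$ satisfies $W_t\ge\Delta W+|\nabla W|^p$ for $0\le t\le t_0$, with some $t_0\in(0,T]$. For small $\eps$, the function $\eps^{q/2}W((x-x_0)/\sqrt\eps,t)$ is a supersolution of \eqref{P}. Hence $u^\eps(x_0,t_0)\le\psi(0)t_0\,\eps^{q/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(iii)]
Let $p>2$, $\eps=1$ and $0<t\le1$. Proposition~\ref{prop:rate} with $\delta=\delta_0t^{2/3}$ gives
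$$\|u^1(t)-u(t)\|_\infty\le C(\Omega,p)\bigl(t^{1-q/2}+t^{5/3-q}\bigr),$$
and the last term is absent if $\Omega$ is convex. Note that $q\le5/3$ means $p\ge5/2$. For $t\ge1$, each of $u^1$ and $u$ lies between its minimum at time $1$ and $\max u_0$. Since $u(\cdot,1)\ge\max u_0-C(\Omega,p)$ by \eqref{HL}, this proves \eqref{univ} in the stated cases.

Conversely, let $p<5/2$ and let $\Omega$ be nonconvex. Take $u_0,x,t$ with $\inf_{\Gamma(x,t)}\Theta>0$. By \eqref{scaling} and \eqref{airy}, the error for the data $Au_0$ at time $A^{1-p}t$ is at least $cA^{(5-2p)/3}$ for large $A$. This is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(ii)]
Take $F(x,z)=|z|^m-\sigma(x)$ and $u_0=0$. The solution $u^\eps$ is global, since the Bernstein argument of \cite[Section~2]{DS} is not affected by a smooth, time-independent source term. We have $L\ge0$, and $L(x,0)=0$ on $\partial\Omega$. By \eqref{det1}, $u=0$ on $\partial\Omega\times(0,\infty)$.

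Let $\delta=\eps^{m/(2m-1)}$, $\zeta=\sigma/\delta$, $\varphi(\zeta)=e^{-\zeta^2}$ and
$$\bar u=\eta\,\delta^{1+1/m}\varphi(\zeta)-\eta\delta t/4.$$
Then $\partial_\nu\bar u=0$, $\bar u(\cdot,0)\ge0$ and, uniformly as $\eps\to0$,
$$\eps\Delta\bar u+F(x,\nabla\bar u)=\delta\bigl(\eta\varphi''+\eta^m|\varphi'|^m-\zeta+o(1)\bigr).$$
Since $\varphi''\le-3/4$ on $[0,1/2]$, we can fix $\eta>0$ so small that $\eta\varphi''+\eta^m|\varphi'|^m-\zeta\le-\eta/2$ for all $\zeta\ge0$. Then $\bar u$ is a supersolution for small $\eps$. Therefore $u^\eps(\cdot,t)\le-(\eta t/4+o(1))\,\delta$ on $\partial\Omega$.
\end{proof}

\appendix

\section{Appendix: Shortest paths, reflected paths and control formulas}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
(i) We use the following result \cite{MS,ABB}. In a smooth Riemannian manifold with smooth boundary, shortest paths are $C^{1,1}$. Their covariant acceleration vanishes off the boundary, and is a.e.\ a nonnegative multiple of the outer normal on it. For our metric, this reads
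$$\gamma''=(\nabla\log N)^\perp+\Lambda\nu,\qquad\Lambda\ge0,\qquad\Lambda=0\ \hbox{ off }\partial\Omega,$$
where $\perp$ denotes the component orthogonal to $\gamma'$, and $\nabla\log N=-K\chi'(\sigma/\delta)\nabla\sigma$. Hence
$$f''=k(\gamma,\gamma')-K\chi'(f/\delta)(1-f'^2)-\Lambda\qquad\hbox{a.e.,}$$
which contains \eqref{ode}. Since $f'=f''=0$ a.e.\ on $\{f=0\}$, we have $\Lambda=k(\gamma,\gamma')-K$ a.e.\ on this set. This gives both assertions on $\gamma''$. At a contact point other than an endpoint, $f=f'=0$. If $k(\gamma,\gamma')<K$ there, then $f''<0$ a.e.\ nearby, which contradicts $f\ge0$.

\smallskip
(ii) Let $\tau=|z'-z|^{2/3}$, and let $z_1$ be the point of $\gamma$ at arclength $\tau$ from $z$. By (i), $z_1=z-\tau\tg+O(\tau^2)$, so that
$$|z'-z_1|\le\tau+\tg\cdot(z'-z)+C\tau^2.$$
Since $\partial\Omega$ is smooth, $d(z_1,z')\le|z'-z_1|+C|z'-z_1|^2$. As $|\nabla N|\le C$, it follows that
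$$\rho(z_1,z')\le N(z)|z'-z_1|+C\tau^2,\qquad\rho(z_1,z)\ge N(z)\tau-C\tau^2.$$
We conclude by using $\rho(y,z')\le\rho(y,z)-\rho(z_1,z)+\rho(z_1,z')$.

\smallskip
(iii) This is Calabi's argument \cite{Ca}. We have $|D^2\log N|+|\nabla\log N|^2\le CK/\delta$, so the Ricci curvature of $g=N^2|dx|^2$ is at least $-CK/\delta$. Let $y'$ be the $\rho$-midpoint of $\gamma$. The arc from $y'$ to $z$ is a geodesic contained in $\Omega$, and it remains minimizing when extended beyond $y'$. Hence it contains no point conjugate to $y'$. Using the local inverse of the exponential map, define
$$\hat\rho=\tfrac12\rho(y,z)+|\exp_{y'}^{-1}(\cdot)|_g\qquad\hbox{near }z.$$
This is the length of a path from $y$, so $\hat\rho\ge\rho(y,\cdot)$. At $z$, we have $\nabla\hat\rho=N\tg$ by the Gauss lemma, and $\Delta_g\hat\rho\le2(n-1)/\hat\rho+C\sqrt{K/\delta}$ by the Laplacian comparison theorem. Finally, $\Delta\hat\rho=N^2\Delta_g\hat\rho-(n-2)\nabla\log N\cdot\nabla\hat\rho$.
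\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sko}]
Let $\bar\lambda,\lambda$ be the two reflection terms, and put
$$D=\bar Y-Y,\quad b=\bar\lambda-\lambda,\quad\delta=\|\bar w-w\|_\infty,\quad G_s=\max_{r\le s}(|D_r|+|b_r|),\quad V_s=\int_0^s|\dot w|+\bar\lambda_s.$$
Since $\nu=-\nabla\sigma$ on $\partial\Omega$, an integration by parts gives $D_s=b_s\nabla\sigma(Y_s)+R_s$, where
$$R_s=\bar w_s-w_s-\int_0^sb\,D^2\sigma(Y)\dot Y\,dr+\int_0^s\bigl(\nabla\sigma(\bar Y)-\nabla\sigma(Y)\bigr)\,d\bar\lambda.$$
Thus $|R_s|\le\delta+C\int_0^sG\,dV$. Let $r_0=r_0(\Omega)\in(0,1)$ be small, and consider times $s$ with $G_s\le r_0$.

If $b_s>0$, let $r\le s$ be the last time at which $\bar Y_r\in\partial\Omega$. Then $b_s\le b_r$ and
$$0\ge\sigma(\bar Y_r)-\sigma(Y_r)\ge\nabla\sigma(\bar Y_r)\cdot D_r-C|D_r|^2\ge\tfrac12b_r-|R_r|-C|D_r|^2.$$
If $b_s<0$, let $r\le s$ be the last time at which $Y_r\in\partial\Omega$. Then $b_s\ge b_r$ and
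$$0\le\sigma(\bar Y_r)-\sigma(Y_r)\le b_r+|R_r|+C|D_r|^2.$$
We deduce that $G_s\le C(\delta+\int_0^sG\,dV+G_s^2)$. For $r_0$ small, the last term can be absorbed. Since $V_s\le2\Lambda+1$, Gronwall's lemma gives $G_s\le C_\Lambda\delta$ as long as $G_s\le r_0$. If $C_\Lambda\delta<r_0$, this bound holds on $[0,h]$ by continuity. Otherwise the lemma follows from the boundedness of $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ctrl}]
We use the following theorem of Ishii \cite{Is}; see also \cite{Li}. Let $\tilde F(x,z)$ be continuous, and convex and coercive in $z$, with Legendre transform $\tilde L$. Then the Neumann problem for $u_t=\tilde F(x,\nabla u)$ satisfies the comparison principle, and its unique viscosity solution satisfies
\begin{equation}\label{ishii}
u(x,t)=\sup_{v\in L^1}\Bigl\{u(Y_h,t-h)-\int_0^h\tilde L(Y,v)\,ds\Bigr\}.
\end{equation}

For a function with spatial gradient bounded by $\ell_1$, the definition of sub- and supersolutions only involves test functions $\phi$ with $|\nabla\phi|\le2\ell_1$. This is clear at interior points. At a boundary maximum of $u-\phi$, the tangential gradient of $\phi$ has norm at most $\ell_1$, and $\partial_\nu\phi\le\ell_1$. Since there is nothing to check unless $\partial_\nu\phi>0$, the claim follows. Minima are treated in the same way.

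In particular, $u_0\pm Ct$ are super- and subsolutions for $F$. By comparison and translation in time, $|u_t|\le C$, and coercivity then gives $|\nabla u|\le\ell_1=C$. Set $\ell=2\ell_1+1$. Then $u$ satisfies \eqref{ishii} for every $\tilde F$ as above that coincides with $F$ for $|z|\le\ell$.

Take first $\tilde F(x,z)=\max_{|v|\le M}\{z\cdot v-L(x,v)\}$, with $M=1+\max_{x\in\Ob,\,|z|\le\ell}|\nabla_zF|$. Then $\tilde L=L$ for $|v|\le M$ and $\tilde L=+\infty$ otherwise, which gives \eqref{det1}. Take next $\tilde F=F+j(|z|-\ell)_+^2$. As $j\to\infty$, $\tilde L$ decreases to $L_\ell$, and \eqref{det2} follows by monotone convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB} S.~B. Alexander, I.~D. Berg, R.~L. Bishop, The Riemannian obstacle problem, \emph{Illinois J. Math.} 31 (1987), 167--184.

\bibitem{BD} S. Benachour, S. Dabuleanu, Large time behavior for a viscous Hamilton-Jacobi equation with Neumann boundary condition, \emph{J. Differential Equations} 216 (2005), 223--258.

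\bibitem{Bu} V.~S. Buslaev, Continuum integrals and the asymptotic behavior of the solutions of parabolic equations as $t\to0$. Applications to diffraction, in \emph{Topics in Mathematical Physics}, Vol.~2, Consultants Bureau, 1968, 67--86.

\bibitem{Ca} E. Calabi, An extension of E. Hopf's maximum principle with an application to Riemannian geometry, \emph{Duke Math. J.} 25 (1958), 45--56.

\bibitem{CD} L.-P. Chaintron, S. Daudin, Optimal rate of convergence in the vanishing viscosity for uniformly convex Hamilton-Jacobi equations, arXiv preprint, 2025.

\bibitem{CG} M. Cirant, A. Goffi, Convergence rates for the vanishing viscosity approximation of Hamilton-Jacobi equations: the convex case, arXiv preprint, 2025.

\bibitem{CL} M.~G. Crandall, P.-L. Lions, Two approximations of solutions of Hamilton-Jacobi equations, \emph{Math. Comp.} 43 (1984), 1--19.

\bibitem{DS} J. Dom\'inguez-de-Tena, Ph. Souplet, Global existence and asymptotic behavior for diffusive Hamilton-Jacobi equations with Neumann boundary conditions, arXiv:2409.07338.

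\bibitem{DI} P. Dupuis, H. Ishii, On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications, \emph{Stochastics Stochastics Rep.} 35 (1991), 31--62.

\bibitem{Fl} W.~H. Fleming, The convergence problem for differential games, II, in \emph{Advances in Game Theory}, Princeton Univ. Press, 1964, 195--210.

\bibitem{Go} A. Goffi, Rate of convergence of the vanishing viscosity method for Hamilton-Jacobi equations with Neumann boundary conditions, arXiv:2509.01973.

\bibitem{Hs} P. Hsu, Short-time asymptotics of the heat kernel on a concave boundary, \emph{SIAM J. Math. Anal.} 20 (1989), 1109--1127.

\bibitem{IK} N. Ikeda, S. Kusuoka, Short time asymptotics for fundamental solutions of diffusion equations, in \emph{Stochastic Analysis}, Lecture Notes in Math. 1322, Springer, 1988, 37--49.

\bibitem{Is} H. Ishii, Weak KAM aspects of convex Hamilton-Jacobi equations with Neumann type boundary conditions, \emph{J. Math. Pures Appl.} 95 (2011), 99--135.

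\bibitem{LiSe} M. Lifshits, E. Setterqvist, Energy of taut strings accompanying Wiener process, \emph{Stochastic Process. Appl.} 125 (2015), 401--427.

\bibitem{Li} P.-L. Lions, Neumann type boundary conditions for Hamilton-Jacobi equations, \emph{Duke Math. J.} 52 (1985), 793--820.

\bibitem{LS} P.-L. Lions, A.-S. Sznitman, Stochastic differential equations with reflecting boundary conditions, \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{MS} A. Marino, D. Scolozzi, Geodetiche con ostacolo, \emph{Boll. Un. Mat. Ital. B} (6) 2 (1983), 1--31.

\bibitem{PS} B. Perthame, R. Sanders, The Neumann problem for nonlinear second order singular perturbation problems, \emph{SIAM J. Math. Anal.} 19 (1988), 295--311.

\bibitem{QSTY} J. Qian, T. Sprekeler, H.~V. Tran, Y. Yu, Optimal rate of convergence in periodic homogenization of viscous Hamilton-Jacobi equations, \emph{Multiscale Model. Simul.} 22 (2024), 1558--1584.

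\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear Parabolic Problems. Blow-up, Global Existence and Steady States}, 2nd ed., Birkh\"auser, 2019.

\bibitem{Wa} F.-Y. Wang, Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds, \emph{Math. Nachr.} 280 (2007), 1431--1439.

\end{thebibliography}

\end{document}
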